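\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\title{A two-copy proof of the spectral gap for lattice Hamiltonians
with unbounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of
Del~Vecchio, Fr\"ohlich and Pizzo: a sum of gapped on-site Hamiltonians,
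perturbed by weak, short-range, \emph{relatively form-bounded} potentials, has
a unique ground state and a spectral gap of at least $\frac12$, uniformly in
the size of the lattice.

We take two copies of the system and follow an antisymmetric vector in
imaginary time. Such a vector survives only if a connected set of excitations
joins the initial time to the final one. Everything away from these
excitations is bounded by the variational principle, and the gap follows from
a Peierls count. The proof needs no iterated conjugations, no fixed-point
equation and no convergence theorem for cluster expansions.
\end{abstract}

\section{Introduction}

In \cite{DFP}, Del~Vecchio, Fr\"ohlich and Pizzo considered bosonic lattice
systems with Hamiltonians of the form $K_0+tK_I$. The \emph{unperturbed
operator} $K_0$ is a sum of on-site terms, each with a simple ground state and
a gap. The \emph{perturbation} $K_I$ is a sum of short-range potentials, which
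may be unbounded and are controlled only as quadratic forms. They showed that
the ground state stays unique and gapped for $|t|$ below a threshold
independent of the volume. Their proof extends the local Lie--Schwinger scheme
of \cite{FP}. It conjugates the Hamiltonian by one unitary for each rectangle
in the lattice, and follows the effective potentials through a long induction.
The purpose of the present paper is to prove the same theorem in a few pages.

Our argument starts from the fact that, if $E_0\le E_1$ are the two lowest
eigenvalues of a Hamiltonian $K$, then two independent copies of the system
have an antisymmetric state of energy $E_0+E_1$. We expand a high power of
$e^{-\tau K}\otimes e^{-\tau K}$ over sets of excited points in space-time,
keep the part $C$ of the set that is connected to the final time, and sum the
rest back up. If $C$ does not reach the initial time, the resulting operator
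has its range in the symmetric subspace, so it does not contribute. If it
does, then $C$ is large and its weight is small. What is left outside $C$ is
the evolution generated by \emph{compressions} of $K$, and these are bounded
below by $E_0$. We therefore never have to construct the ground state,
compute its energy, or estimate a ratio of partition functions.

Gap stability has been proved in several other ways. For bounded interactions
there are the Kirkwood--Thomas ansatz \cite{KTh,DK,Y04,BDL}, space-time
cluster expansions \cite{KT}, and quasi-adiabatic flows \cite{BHM,MZ}. For
form-bounded interactions, the shortest proof known to us is that of Yarotsky
\cite[Sect.~2]{Y}. It is written for translation-invariant systems, allows a
more general classical $K_0$, and gives an unspecified positive gap. It builds
a polymer model, applies the convergence theorem for cluster expansions
\cite{KP} to the logarithm of the partition function, varies the boundary
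vector in order to reach the whole Hilbert space, and obtains uniqueness by a
continuity argument. None of these four steps occurs below. We do take two
ideas from that work: the use of inclusion--exclusion on time steps of a fixed
large length, which goes back to \cite{KT}, and the use of complex coupling
constants to bound the resulting operators. Theorem~\ref{th-norms} is a
variant of \cite[Lemmas~1 and~3]{Y}.

Duplicating a system to make unconnected terms cancel is also an old idea. It
appears in the work of Ginibre \cite{G} and in the proof of clustering by
Glimm, Jaffe and Spencer \cite{GJS}, and it is related to disagreement
percolation \cite{vdBM}. Closest to our use of it is the swapping argument of
Adhikari, Henheik, Lemm and Wessel \cite{AHLW}, which builds on \cite{AC}. They
prove decay of correlations in Gibbs states, under a form bound without a
constant term; in their setting the ground state remains a product and the gap
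is immediate. What we add is the application of the swap in the time
direction, where it measures the gap directly, together with the bound by
compressions. Unlike \cite{DFP}, we do not construct a local
block-diagonalization, which is not part of the statement of the theorem.

\subsection{Lattice Hamiltonians with form-bounded interactions}\label{models}

Let $\Lambda$ be a finite set. Each site $x\in\Lambda$ carries a Hilbert space
$\cH_x$, a unit vector $\Omega_x$ and a self-adjoint operator $H_x$, possibly
unbounded, such that
\begin{equation}\label{gaps}
H_x\Omega_x=0,\qquad H_x\ge 1\ \text{ on }\{\Omega_x\}^\perp .
\end{equation}
For $A\subseteq\Lambda$ we put $\cH_A:=\bigotimes_{x\in A}\cH_x$,
$\Omega_A:=\bigotimes_{x\in A}\Omega_x$ and $H^0_A:=\sum_{x\in A}H_x$. The
Hamiltonian is
\begin{equation}\label{Hamiltonian}
K=K(t):=H^0_\Lambda+t\sum_{J\in\cJ}V_J ,\qquad t\in\mathbb{R},
\end{equation}
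where, for some integers $s,g\ge1$ and some $a>0$:
\begin{enumerate}
\item[i)] $\cJ$ is a family of nonempty subsets of $\Lambda$, each with at
most $s$ sites, and every site belongs to at most $g$ of them;
\item[ii)] $V_J$ is a symmetric form on $\Dom((H^0_J)^{1/2})\subseteq\cH_J$,
extended by the identity on the sites outside $J$, and
\begin{equation}\label{form-bound}
\pm V_J\le a\,(H^0_J+1).
\end{equation}
\end{enumerate}
Since $\sum_JH^0_J\le gH^0_\Lambda$, the KLMN theorem
\cite[Theorem~X.17]{RS} applies when $|t|ag<1$. It defines $K$ as a
self-adjoint operator that is bounded below and has the same form domain and
form cores as $H^0_\Lambda$. If the $V_J$ are operators defined on
$\Dom((H^0_J)^{1/2})$, then $K$ is the Friedrichs extension from
$\Dom(H^0_\Lambda)$ used in \cite{DFP}, because that domain is a form core.

In \cite{DFP}, $\Lambda=\{1,\dots,N\}^d$, and $\cJ$ consists of the rectangles
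whose side lengths add up to at most $\bar k$. This is covered by
$s=(\bar k+1)^d$ and $g=(\bar k+1)^{2d}$, neither of which depends on $N$.

\subsection{Main result}

We prove the following statement (see Theorem~\ref{main-res}, which gives
$t_*$ explicitly).

\begin{mainthm}
Let $0<\gamma<1$. There is $t_*>0$, depending only on $s,g,a$ and $\gamma$,
such that, for every system as in Sect.~\ref{models} and every $|t|\le t_*$,
\begin{enumerate}
\item[(i)] $K(t)$ has a unique ground state; and
\item[(ii)] the rest of the spectrum lies at least $\gamma$ above the
ground-state energy.
\end{enumerate}
\end{mainthm}

The choice $\gamma=\frac12$ gives the main theorem of \cite{DFP}, for all $d$,
$\bar k$ and $N$. It applies, for instance, to the lattice $\phi^4$ model, with
on-site terms $-\partial_{\phi_x}^2+\phi_x^2+\phi_x^4$ (shifted and rescaled to
satisfy \eqref{gaps}) and nearest-neighbour potentials $\phi_x\phi_y$.

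\medskip
\noindent\textbf{Organization of the paper.}
In Sect.~\ref{expansion} we set up the expansion and show that the gap follows
from a bound on certain operators $W_X$. In Sect.~\ref{norms} we prove this
bound and deduce the main result. Both sections deal with matrices. The routine
passage to infinite-dimensional spaces is in Sect.~\ref{technical}.

\medskip
\noindent\textbf{Notation.}
An operator on some of the sites is extended by the identity on the others, so
that a product of operators on disjoint sets of sites is their tensor product.
We write $|A|$ for the cardinality of a set $A$, and $\re L:=\frac12(L+L^*)$
for a matrix $L$.

\section{The Two-Copy Expansion}\label{expansion}

In this section and in Theorem~\ref{th-norms}, all the spaces $\cH_x$ are
finite-dimensional. We subtract from $V_J$ the number
$\langle\Omega_J,V_J\Omega_J\rangle$, whose modulus is at most $a$. This shifts
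$K$ by a constant, and from now on
\begin{equation}\label{normalized}
\langle\Omega_J,V_J\Omega_J\rangle=0,\qquad \pm V_J\le 2a\,(H^0_J+1).
\end{equation}
Let $E_0\le E_1\le\cdots$ be the eigenvalues of $K$, counted with multiplicity;
we may assume that there are at least two. We fix $\gamma\in(0,1)$ and set
\begin{equation}\label{tau}
m:=gs+2,\qquad \tau:=\frac{(m+1)\ln2}{1-\gamma},\qquad\text{so that}\qquad
2e^{-\tau}=2^{-m}e^{-\gamma\tau}.
\end{equation}

\subsection{Compressed Hamiltonians and the operators
\texorpdfstring{$W_X$}{W}}

For $A\subseteq\Lambda$, let $K_A$ be the compression of $K$ to the states in
which the sites outside $A$ are unexcited. That is, $K_A$ acts on $\cH_A$ and
\[
\langle\phi,K_A\phi'\rangle
=\langle\phi\otimes\Omega_{\Lambda\setminus A},\,
K\,(\phi'\otimes\Omega_{\Lambda\setminus A})\rangle .
\]
In particular $K_\Lambda=K$, $K_\emptyset=0$, and $K_A\ge E_0$ for every $A$.
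By \eqref{normalized}, a potential $V_J$ contributes to $K_A$ only if $J$ meets
$A$. We call two sets of sites \emph{separated} if they are disjoint and no
$J\in\cJ$ meets both. It follows that
\begin{equation}\label{additive}
K_{A\cup B}=K_A+K_B\qquad\text{if $A$ and $B$ are separated.}
\end{equation}

We now double the system, so that the site $x$ carries $\cH_x\otimes\cH_x$.

\begin{defn}\label{def-W}
On $\cH_A\otimes\cH_A$, let $P_A$ be the orthogonal projection onto
$\Omega_A\otimes\Omega_A$, let $S_A$ be the \emph{swap}
$\phi\otimes\phi'\mapsto\phi'\otimes\phi$, and let
$T_A:=e^{-\tau K_A}\otimes e^{-\tau K_A}$. For $X\subseteq\Lambda$ we define
\begin{equation}\label{W}
W_X:=\sum_{A\subseteq X}(-1)^{|X\setminus A|}\,T_A\,P_{X\setminus A}.
\end{equation}
\end{defn}

The operator $W_X$ is the part of one time step in which every site of $X$ is
excited at some moment. Note that $P_A$ and $S_A$ are products of one-site
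operators, and that $S_AP_A=P_AS_A=P_A$.

\begin{lem}\label{properties}
For all $B,X,Y\subseteq\Lambda$:
\begin{enumerate}
\item[a)] $T_B=\sum_{X\subseteq B}W_XP_{B\setminus X}$;
\item[b)] $W_{X\cup Y}=W_XW_Y$ if $X$ and $Y$ are separated;
\item[c)] $W_X$ commutes with $S_X$;
\item[d)] $\|T_B\|\le e^{-2\tau E_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
When \eqref{W} is inserted in a), the coefficient of $T_AP_{B\setminus A}$ is
$\sum_{X:\,A\subseteq X\subseteq B}(-1)^{|X\setminus A|}$, which is $1$ for
$A=B$ and $0$ otherwise. In b), \eqref{additive} gives
$T_A=T_{A\cap X}T_{A\cap Y}$ for $A\subseteq X\cup Y$, so the sum \eqref{W}
factorizes. Each term of \eqref{W} commutes with $S_X$, which is c). Finally,
d) follows from $K_B\ge E_0$.
\end{proof}

\subsection{Anchored sets in space-time}

Fix an integer $n\ge1$. We make $G:=\Lambda\times\{1,\dots,n\}$ into a graph by
joining $(x,k)$ to $(x,k\pm1)$, and to $(y,k)$ whenever $y\neq x$ and some
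$J\in\cJ$ contains both $x$ and $y$. The \emph{top layer} is
$\Lambda\times\{n\}$. For $U\subseteq G$, the $k$-th \emph{slice} is
$U_k:=\{x:(x,k)\in U\}$.

\begin{defn}
A set $C\subseteq G$, possibly empty, is \emph{anchored} if each of its
connected components meets the top layer. We denote by $C^+$ the union of $C$,
the neighbours of its points, and the top layer. The slices of $C^+$ are
written $C^+_k$.
\end{defn}

Every $U\subseteq G$ has a unique decomposition
\begin{equation}\label{decomposition}
U=C\cup Y,\qquad C\ \text{anchored},\qquad Y\subseteq G\setminus C^+ .
\end{equation}
Indeed, \eqref{decomposition} holds precisely when $C$ is the union of the
components of $U$ that meet the top layer and $Y=U\setminus C$. We use this
fact twice, once to count and once to resum. All sums over $C$ run over
anchored sets.

\begin{lem}\label{resummation}
We have
\begin{equation}\label{count}
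\sum_C2^{-m|C|}\le2^{|\Lambda|}
\end{equation}
and
\begin{equation}\label{resummed}
T_\Lambda^{\,n}=\sum_CR_n(C)\cdots R_1(C),\qquad\text{where}\quad
R_k(C):=W_{C_k}\,P_{C^+_k\setminus C_k}\,T_{\Lambda\setminus C^+_k}.
\end{equation}
\end{lem}

\begin{proof}
Counting the subsets of $G$ by means of \eqref{decomposition} gives
$2^{|G|}=\sum_C2^{|G|-|C^+|}$. A point of $G$ has at most $g(s-1)+2\le m-1$
neighbours, so $|C^+|\le|\Lambda|+m|C|$. This proves \eqref{count}.

By Lemma~\ref{properties}\,a),
\[
T_\Lambda^{\,n}=\sum_{U\subseteq G}
\big(W_{U_n}P_{\Lambda\setminus U_n}\big)\cdots
\big(W_{U_1}P_{\Lambda\setminus U_1}\big).
\]
Decompose $U$ as in \eqref{decomposition} and fix $C$. The slices $Y_k$ then
range independently over the subsets of $B_k:=\Lambda\setminus C^+_k$, and
$B_k$ is separated from $C_k$. By Lemma~\ref{properties}\,b) and a), the sum of
the $k$-th factor over $Y_k$ is
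\[
W_{C_k}\,P_{C^+_k\setminus C_k}\sum_{Y_k\subseteq B_k}W_{Y_k}P_{B_k\setminus Y_k}
=R_k(C).\qedhere
\]
\end{proof}

The next lemma is the reason for taking two copies.

\begin{lem}\label{swap}
If $C$ is anchored and $C_1=\emptyset$, then the range of
$R_n(C)\cdots R_1(C)$ consists of vectors fixed by $S_\Lambda$.
\end{lem}

\begin{proof}
Write $R_k=R_k(C)$. The projection in $R_k$ absorbs the swap of any site of
$C^+_k\setminus C_k$, from either side. Together with
Lemma~\ref{properties}\,c), this gives
\begin{equation}\label{intertwine}
S_ZR_k=S_{C_k}R_k=R_kS_Z\qquad\text{whenever }C_k\subseteq Z\subseteq C^+_k .
\end{equation}
For $2\le k\le n$, the set $Z=C_k\cup C_{k-1}$ is allowed in
\eqref{intertwine} both for $k$ and for $k-1$. Hence
\[
S_{C_k}R_kR_{k-1}=R_kS_ZR_{k-1}=R_kS_{C_{k-1}}R_{k-1}.
\]
Since $C^+_n=\Lambda$, we also have $S_\Lambda R_n=S_{C_n}R_n$. Moving the swap
to the right, one factor at a time, we obtain
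\[
S_\Lambda R_n\cdots R_1=R_n\cdots R_2\,S_{C_1}R_1 ,
\]
and $S_{C_1}$ is the identity.
\end{proof}

\subsection{Gap of the Hamiltonian: Main argument}

\begin{lem}\label{gap}
Assume that
\begin{equation}\label{W-bound}
\|W_X\|\le(2e^{-\tau})^{|X|}\qquad\text{for all }X\subseteq\Lambda .
\end{equation}
Then $E_1-E_0\ge\gamma$.
\end{lem}

\begin{proof}
Let $\psi_0,\psi_1$ be orthonormal eigenvectors of $K$ for $E_0,E_1$. The unit
vector $\Phi:=(\psi_0\otimes\psi_1-\psi_1\otimes\psi_0)/\sqrt2$ satisfies
\[
S_\Lambda\Phi=-\Phi,\qquad T_\Lambda\Phi=e^{-\tau(E_0+E_1)}\Phi .
\]
Take the expectation of \eqref{resummed} in $\Phi$. The terms with
$C_1=\emptyset$ vanish by Lemma~\ref{swap}, because $\Phi$ is orthogonal to the
vectors fixed by $S_\Lambda$. In every other term, $C$ contains a path from the
first layer to the top layer, so $|C|\ge n$. By \eqref{W-bound} and
Lemma~\ref{properties}\,d), we have
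$\|R_k(C)\|\le(2e^{-\tau})^{|C_k|}e^{-2\tau E_0}$. Using \eqref{tau} and
\eqref{count}, we conclude that
\[
e^{-n\tau(E_0+E_1)}
\le e^{-2n\tau E_0}\sum_{C:\,|C|\ge n}2^{-m|C|}e^{-\gamma\tau|C|}
\le2^{|\Lambda|}\,e^{-n\tau(2E_0+\gamma)} .
\]
Take $n$-th roots and let $n\to\infty$, with $\Lambda$ fixed.
\end{proof}

\section{Control of the norms \texorpdfstring{$\|W_X\|$}{of W}}\label{norms}

It remains to verify \eqref{W-bound}. At $t=0$, each site of $X$ contributes a
factor $e^{-\tau}$. A potential can spoil this factor on at most $s$ sites, and
it pays for doing so with a power of $t$. We put
\begin{equation}\label{t-star}
M:=(2e^{\tau})^s\,e^{2\tau},\qquad t_*:=\frac{1}{4ag^2M}.
\end{equation}

\begin{thm}\label{th-norms}
If $|t|\le t_*$, then \eqref{W-bound} holds.
\end{thm}

\begin{proof}
Give each potential its own complex coupling constant,
$K(z):=H^0_\Lambda+\sum_Jz_JV_J$, and define $K_A(z)$, $T_A(z)$ and $W_X(z)$ as
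before. Then $W_X(z)$ is an entire function. It depends only on the variables
$z_J$ with $J\cap X\neq\emptyset$, of which there are at most $g|X|$. The proof
of Lemma~\ref{properties}\,b) did not use self-adjointness, so that statement
still holds, and the sets $J$ with $z_J=0$ may be deleted from $\cJ$ when it is
applied.

\smallskip
\noindent\emph{Step 1: only some potentials are switched on.}
Let $I\subseteq\cJ$ and $r:=1/(2ag)$. Suppose that $|z_J|\le r$ for $J\in I$,
and that $z_J=0$ for $J\notin I$. By \eqref{normalized},
\[
\re K(z)\ge H^0_\Lambda-\frac1g\sum_{J\in I}(H^0_J+1)\ge-|I| .
\]
The compressions $K_A(z)$ inherit this bound. Differentiating
$\|e^{-uK_A(z)}\phi\|^2$ in $u$ gives $\|e^{-\tau K_A(z)}\|\le e^{\tau|I|}$,
and so $\|T_A(z)\|\le e^{2\tau|I|}$ for every $A$.

Let $X'$ be the set of sites of $X$ that belong to some $J\in I$, so that
$|X'|\le s|I|$. The other sites of $X$ do not interact, and
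Lemma~\ref{properties}\,b) gives
\[
W_X(z)=W_{X'}(z)\prod_{x\in X\setminus X'}
\big(e^{-\tau H_x}\otimes e^{-\tau H_x}-P_{\{x\}}\big).
\]
By \eqref{gaps}, each factor in the product has norm at most $e^{-\tau}$. The
sum \eqref{W} for $W_{X'}(z)$ has $2^{|X'|}$ terms. Therefore
\begin{equation}\label{polydisc}
\|W_X(z)\|\le2^{|X'|}e^{2\tau|I|}\,e^{-\tau(|X|-|X'|)}
\le e^{-\tau|X|}M^{|I|}.
\end{equation}

\smallskip
\noindent\emph{Step 2: Cauchy's inequality.}
Expand $W_X(z)=\sum_\alpha w_\alpha z^\alpha$, where $\alpha=(\alpha_J)$ runs
over the multi-indices on the sets $J$ that meet $X$, and put
$|\alpha|:=\sum_J\alpha_J$. Given $\alpha$, let $I:=\{J:\alpha_J\ge1\}$. The
coefficient $w_\alpha$ does not change if we set $z_J=0$ for $J\notin I$. Since
$|I|\le|\alpha|$ and $M\ge1$, Cauchy's inequality and \eqref{polydisc} yield
\[
\|w_\alpha\|\le e^{-\tau|X|}(M/r)^{|\alpha|}.
\]
Now set all $z_J$ equal to $t$. By \eqref{t-star} we have $M|t|/r\le1/(2g)$.
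Summing at most $g|X|$ geometric series, we find that
\[
\|W_X\|\le e^{-\tau|X|}\Big(1-\frac1{2g}\Big)^{-g|X|}\le(2e^{-\tau})^{|X|},
\]
where the last step is Bernoulli's inequality $(1-\frac1{2g})^g\ge\frac12$.
\end{proof}

The main result now follows.

\begin{thm}\label{main-res}
Let $0<\gamma<1$, and define $t_*$ by \eqref{tau} and \eqref{t-star}. For every
system as in Sect.~\ref{models} and every $|t|\le t_*$, the number
$E:=\inf\spec K(t)$ is a simple eigenvalue, and
$\spec K(t)\setminus\{E\}\subseteq[E+\gamma,\infty)$.
\end{thm}

\begin{proof}
Note that $t_*ag<1$, so $K(t)$ is well defined. For finite-dimensional $\cH_x$,
the claim follows from Theorem~\ref{th-norms} and Lemma~\ref{gap}. As $t_*$
does not depend on the dimensions, Lemma~\ref{reduction} below gives the
general case.
\end{proof}

\section{A Technical Lemma}\label{technical}

\begin{lem}\label{reduction}
Fix $s,g,a,\gamma$ and $t$, with $|t|ag<1$. If the conclusion of
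Theorem~\ref{main-res} holds for all systems with these constants and
finite-dimensional spaces $\cH_x$, then it holds for all systems with these
constants.
\end{lem}

\begin{proof}
Let $\kappa$ be the quadratic form of $K$, and let $E:=\inf\spec K$. The
spectral subspace of $K$ for the interval $(-\infty,E+\gamma)$ is nonzero, and
it suffices to show that it is one-dimensional. Suppose that it is not. Then
the form domain contains a two-dimensional subspace $L$ such that
\begin{equation}\label{trial}
\max\{\kappa(\phi):\phi\in L,\ \|\phi\|=1\}<E+\gamma .
\end{equation}
The finite linear combinations of vectors $\bigotimes_x\phi_x$ with
$\phi_x\in\Dom(H_x)$ form a core for $H^0_\Lambda$
\cite[Theorem~VIII.33]{RS}, and hence a form core for $K$. Approximating a
basis of $L$ in the form norm, we may assume that $L$ lies in this core and
still satisfies \eqref{trial}. Then $L\subseteq F:=\bigotimes_xF_x$ for some
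finite-dimensional subspaces $F_x\subseteq\Dom(H_x)$, which we enlarge so that
$\Omega_x\in F_x$.

Restrict the form of $H_x$ to $F_x$, and the form $V_J$ to
$\bigotimes_{x\in J}F_x$. Conditions \eqref{gaps} and \eqref{form-bound} are
preserved, so we obtain a finite-dimensional system with the same constants.
Its Hamiltonian has the form $\kappa|_F$. By the min-max principle and
\eqref{trial}, its two lowest eigenvalues satisfy
$E\le E_0\le E_1<E+\gamma$. This contradicts the hypothesis.
\end{proof}

\end{document}
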